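# Sharp rates for social learning with questions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schoenebeck, Su and Subramanian showed that Bayesian agents in the classical herding model can learn the state if each asks her predecessor one yes/no question. We determine how fast they can learn. With one-bit questions, the optimal error probability of agent $n$ is $\Theta((\log n/n)^\gamma)$, for an explicit exponent $\gamma$. With two-bit questions it is $\exp(-n^{1/2+o(1)})$, and no fixed number of bits improves the exponent $1/2$. We also show that one bit suffices for learning with any finite number of states and signal values.

## 1. Model and results

The state $\theta$ is uniform on $\{A,B\}$. Given $\theta$, the signals $s_1,s_2,\ldots\in\{A,B\}$ are independent, and each equals $\theta$ with probability $p\in(1/2,1)$. Put $q=1-p$.

Agent $n$ sees her signal and all earlier actions. If $n\ge2$, she then privately asks agent $n-1$ one question with at most $D$ possible answers, and receives a truthful answer $b_n$. Finally she chooses $a_n\in\{A,B\}$ and earns $\mathbf 1\{a_n=\theta\}$. A *$D$-ary guidebook* is a commonly known family of deterministic maps
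$$b_n=Q_n(a_1,\ldots,a_{n-1},s_n;\,s_{n-1},b_{n-1})\in\{1,\ldots,D\}.$$

Actions are always Bayes-optimal, and an indifferent agent follows her signal. A guidebook is *incentive compatible* (IC) if each question maximizes the asker's expected payoff among all $D$-ary questions. This is the telephone-game model of [1].

Let $T$ be the index of the last wrong action, with $T=0$ if there is none and $T=\infty$ if there are infinitely many. Then $P(a_n\ne\theta)\le P(T\ge n)$.

### Previous results

Without questions, a wrong cascade has positive probability [2]. The main theorem of [1] is that some IC one-bit guidebook achieves asymptotic learning. That paper gives no rate. It leaves open the distribution of the learning time, its optimization over guidebooks, and the extension to other discrete signals and more states. I know of no later improvement in this model.

There are results in related models.

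- If randomly chosen agents blindly reveal their signals, the optimal error has order $1/n$ [3].
- Non-Bayesian agents can learn with finite time-varying memory [4, 5].
- Rosenberg and Vieille [6] call learning *efficient* if the expected number of mistakes is finite. For tail-regular unbounded signals, no policy for disclosing past actions makes inefficient learning efficient [7].

### New results

Throughout, $c$ and $C$ are positive constants that depend only on $p$ and may change from line to line. Define
$$\kappa=\frac{\log(1-p^2)}{\log(1-q^2)}>1,\qquad \gamma=\kappa-1.$$

**Theorem 1 (one bit).** Every one-bit guidebook satisfies, for all $n\ge2$,
$$P(a_n\neq\theta)\ge c\,(\log n/n)^{\gamma}.$$
There is an IC one-bit guidebook that satisfies, for all $n\ge 2$,
$$P(T\ge n)\le C\,(\log n/n)^{\gamma}.$$

**Theorem 2 (larger questions).** The following bounds hold for all $n\ge2$.

1. Some IC guidebook with $D=3$ has $P(T\ge n)\le C\exp(-cn^{c})$.
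2. Some IC guidebook with $D=4$ has $P(T\ge n)\le C\exp(-c\sqrt n/\log^C n)$.
3. Every $D$-ary guidebook has $P(a_n\ne\theta)\ge\exp(-C\sqrt{Dn\log n})$.

**Theorem 3 (many states).** Let the state space and signal alphabet be finite. Suppose the prior has full support, and the signal distributions are pairwise distinct and have full support. Agents guess the state, with payoff $\mathbf 1\{a_n=\theta\}$ and any fixed deterministic tie-breaking rule. Then some IC one-bit guidebook has $T<\infty$ almost surely.

Summing Theorem 1 over $n$ gives a threshold. **One-bit questions can make learning efficient if and only if $\gamma>1$.** Equivalently, $p>p^*\approx0.5742$, where $p^*$ is the root of $p^4-4p^3+5p^2=1$ in $(1/2,1)$. By Theorem 2, three answers suffice for every $p$.

The division into active and silent agents in Section 4 comes from [1]. Tests of growing length go back to Cover [4]. Our two-bit test uses AND–OR amplification, familiar from the coin problem [8]. Lemma 6 is inspired by Wang's potential argument for worst-case approximate counting [9]. The proofs use no results from these papers.

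## 2. Herds and relays

Write $P_A,P_B$ for the laws of the signals in the two states. We identify an action history with the event that it occurs. The *odds* of an event are $R(X)=P_B(X)/P_A(X)$.

A *cell* of agent $n$ is a nonempty event specifying $(a_1,\ldots,a_{n-1},s_n,b_n)$. Cells on which she plays $A$ have odds at most $1$. Cells on which she plays $B$ have odds at least $1$.

Agent $t$ is a *founder* if $t=1$ or $a_t\ne a_{t-1}$. Her *herd* has length $\sigma=\min\{k\ge1:a_{t+k}\ne a_t\}$, possibly infinite. By symmetry we describe only herds on $A$. Put $\delta=p-1/2$.

**Lemma 1.** Let $h$ be a history ending with a founder's action $A$.

(a) Each of her cells in $h$ has odds in $[q/p,1]$. Hence so does $h$.

(b) For finite $k$, $P(\theta=A,\sigma=k\mid h)\le P(\theta=B,\sigma=k\mid h)$.

(c) $P(\theta=A,\sigma=\infty\mid h)\ge\delta$.

*Proof.* (a) Such a cell has the form $G\cap\{s_t=s\}$. Here $G$ is the whole space or a union of cells on which her predecessor played $B$. Thus $R(G)\ge1$, which gives the lower bound. The upper bound holds because she plays $A$.

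(b) The event $h\cap\{\sigma=k\}$ is a union of cells on which $B$ is played.

(c) By (b), the difference
$$\Delta_k=P(\theta=A,\sigma>k\mid h)-P(\theta=B,\sigma>k\mid h)$$
is nondecreasing. Given $h$, agent $t+1$ is correct with probability $\Delta_1+P(\theta=B\mid h)\le\Delta_1+1/2$. This probability is at least $p$, since she could follow her signal. Hence $\Delta_k\ge\delta$ for all $k\ge1$. ∎

The next definition describes how information moves within a herd. A *$D$-ary relay* consists of events $\Omega=H_0\supseteq H_1\supseteq\cdots$ and cells at each time, subject to these rules.

- The only time-$0$ cell is $\Omega$. Each $H_k$ is a union of time-$k$ cells.
- For each $k\ge1$ and $s\in\{A,B\}$, the event $H_{k-1}$ is split into at most $D$ *parts*, each a union of time-$(k-1)$ cells. The time-$k$ cells are the nonempty intersections of these parts with $\{s_k=s\}$.

The relay stops at the first time $\sigma$ at which $H_\sigma$ fails.

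Conditioned on a cell of some agent, the subsequent agents, up to the next change of action, form a relay on fresh signals. Likewise, a relay conditioned on a time-$k$ cell in $H_k$ is again a relay. If a time-$k$ cell $X$ meets a later time-$n$ cell $Y$, then $Y$ contains the intersection of $X$ with some specified values of $s_{k+1},\ldots,s_n$.

## 3. The one-bit lower bound

For a nonempty event depending on finitely many signals, define its *weight* by
$$w(X)=\big(P_B(X)^\kappa/P_A(X)\big)^{1/\gamma},$$
and put $w(\varnothing)=0$.

The map $(x,y)\mapsto x^{1+1/\gamma}y^{-1/\gamma}$ is convex and homogeneous of degree one. So $w$ is subadditive on disjoint unions. It is multiplicative on intersections of events that depend on disjoint sets of signals. A single signal $A$ or $B$ has weight, respectively,
$$\alpha=q(q/p)^{1/\gamma},\qquad \beta=p(p/q)^{1/\gamma}.$$
Note that $\alpha<\beta$, $\alpha\beta=pq$, and $\alpha+\beta\ge w(\Omega)=1$.

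**Lemma 2.** Each of $\beta+\alpha\beta^2$, $\alpha+\beta^2$ and $\alpha^2+\beta$ is at most $1$. In particular, $\beta<1$.

*Proof.* With $d=p-q$,
$$\log\frac{1+p}{1+q}=2\operatorname{artanh}\frac d3\le\frac23\operatorname{artanh}d=\frac13\log\frac pq.$$
Therefore
$$\gamma\log\frac1{1-q^2}=\log\frac{1-q^2}{1-p^2}=\log\frac pq-\log\frac{1+p}{1+q}\ge\frac23\log\frac pq.$$
It follows that
$$(q/p)^{1/\gamma}\ge(1-q^2)^{3/2}\ge1-\tfrac32q^2\ge1-2q^2+q^3=p(1+pq).$$
This says $\beta(1+pq)\le1$, which is the first inequality.

Put $z=pq\le1/4$. The expression $\alpha+\beta^2=z/\beta+\beta^2$ is convex in $\beta$, and $\beta\in[p,1/(1+z)]$. At the left endpoint it equals $q+p^2\le1$. At the right endpoint it is at most $1$ because $(1+z)^3\le2+z$. This proves the second inequality.

Finally, $(\alpha+\beta^2)-(\alpha^2+\beta)=(\beta-\alpha)(\alpha+\beta-1)\ge0$. ∎

The next lemma says that weight cannot build up along a chain of one-bit questions.

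**Lemma 3.** Let $M>0$. Let $E_t$ depend on $s_1,\ldots,s_t$, with $w(E_t)\le M$, and put $\mathcal F_t=\{\varnothing,E_t\}$. For $t<k\le n$, let $G_k^A,G_k^B$ depend on $s_1,\ldots,s_{k-1}$, and put
$$X_k^s=G_k^s\cap\{s_k=s\},\qquad E_k=X_k^A\cup X_k^B,\qquad \mathcal F_k=\{\varnothing,X_k^A,X_k^B,E_k\}.$$
Suppose that whenever $G_k^s\notin\mathcal F_{k-1}$, both $w(G_k^s)$ and $w(E_k)$ are at most $M/2$. Then all $G_k^s$ and $E_k$ have weight at most $M$.

*Proof.* Call step $k$ *regular* if both $G_k^A$ and $G_k^B$ lie in $\mathcal F_{k-1}$.

We use induction on $k$. By the induction hypothesis, $w(E_{k-1})\le M$, and the other members of $\mathcal F_{k-1}$ have weight at most $\beta M$. Hence $w(G_k^s)\le M$. It remains to bound $w(E_k)$ at a regular step. We have
$$w(E_k)\le\alpha w(G_k^A)+\beta w(G_k^B).$$

If $G_k^B\ne E_{k-1}$, this is at most $(\alpha+\beta^2)M\le M$. So assume $G_k^B=E_{k-1}$. If $G_k^A=E_{k-1}$, then $E_k=E_{k-1}$. If $G_k^A$ is $\varnothing$ or $X_{k-1}^A$, the bound is $(\alpha^2+\beta)M\le M$.

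In the remaining case, $k-1>t$ and $G_k^A=X_{k-1}^B$. Write $G=G_{k-1}^B$, so that
$$w(E_k)\le\alpha\beta\, w(G)+\beta\, w(E_{k-1}).$$
If step $k-1$ is not regular, this is at most $M/4+M/2$. If it is regular and $G\ne E_{k-2}$, this is at most $(\alpha\beta^2+\beta)M\le M$.

Otherwise $G=E_{k-2}\supseteq E_{k-1}$. Put $x=P_B(E_{k-1})$ and $y=P_B(G)$, so $x\le y$. Both events have weight at most $M$, so
$$P_B(E_k)=px+pqy,\qquad P_A(E_k)\ge M^{-\gamma}(qx^\kappa+pqy^\kappa).$$
It therefore suffices to prove
$$(qu^\kappa+pq)^{1/\kappa}\ge pu+pq\qquad(0\le u\le1).$$
At $u=1$ the two sides are $(1-p^2)^{1/\kappa}$ and $1-q^2$. These are equal by the definition of $\kappa$. The logarithmic derivatives there are $1/(1+p)$ and $1/(1+q)$, so the left side has the smaller slope. The left side is convex and lies above its tangent at $1$. That tangent lies above the right side on $[0,1]$. ∎

**Lemma 4.** Every one-bit relay has the following properties.

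(a) Each union $Y$ of time-$n$ cells, $n\ge1$, satisfies $P_B(Y)\ge c\,P_B(H_{n-1})P_A(Y)^\kappa$.

(b) If $P_A(\sigma\le N)\le\varepsilon$, where $0<\varepsilon\le1/2$, then
$$P_B(\sigma\le N)^\kappa\le C\varepsilon\Big(1+\frac N{\log(1/\varepsilon)}\Big)^\gamma.$$

*Proof.* For each $k$ and $s$, call the part with larger $P_A$-probability *major*, breaking ties arbitrarily. Call the other part, $G_k^s$, *minor*; it may be empty. Use the same names for the corresponding cells.

Let $v=P_A(H_{n-1})$, which we may assume is positive. Major cells at times up to $n$ have $P_A$-probability at least $qv/2$.

Apply Lemma 3 to the minor parts, with $E_0=\varnothing$. If $G_k^s\notin\mathcal F_{k-1}$, then $G_k^s$ contains a major cell. Both $G_k^s$ and $E_k$ then have $P_A$-probability at least $q^2v/2$. So the hypothesis holds with $M=2(2/(q^2v))^{1/\gamma}$.

A union $Y$ of time-$n$ cells either contains a major cell or belongs to $\mathcal F_n$. In both cases,
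$$w(Y)\le C\,P_A(H_{n-1})^{-1/\gamma}.\tag{1}$$

Interchanging the letters $A$ and $B$ turns a relay into a relay and interchanges $P_A$ and $P_B$. Applying (1) after this interchange gives (a).

For (b), let $\ell$ be the largest integer with $q^\ell/4>\varepsilon$. If $\ell\le0$, then $\varepsilon\ge q/4$ and the claim is trivial. Otherwise $\ell\ge c\log(1/\varepsilon)$. By (1), all unions of cells at any one time up to $N$ have weight at most $C$.

Put $K_n=\{\sigma=n\}$. Fix an interval $I\subseteq\{1,\ldots,N\}$ of at most $\ell$ times. We claim that
$$\sum_{n\in I}w(K_n)\le C.\tag{2}$$

For $k\in I$, call a time-$k$ cell *relevant* if it meets $K_n$ for some $n\in I$ with $n\ge k$. Relevant cells are minor, since otherwise
$$P_A(K_n)\ge(q/4)q^{n-k}\ge q^\ell/4>\varepsilon.$$
Also, if $k-1\in I$, the part underlying a relevant time-$k$ cell is a union of relevant time-$(k-1)$ cells.

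Let $n_1<\cdots<n_j$ be the times in $I$ with $K_{n_i}\neq\varnothing$. At time $n_i$ there are at most two relevant cells, and at least one lies in $K_{n_i}$. So for $i<j$, exactly one relevant cell $Z_i$ at that time lies in $H_{n_i}$.

Apply Lemma 3 from time $n_i$, starting with $Z_i$ and $M=w(Z_i)$. Take $G_k^s$ to be the part underlying the relevant cell with signal $s$, or $\varnothing$ if there is none. Every step is regular. Hence $w(K_{n_{i+1}})\le w(Z_i)$, and $w(Z_{i+1})\le\beta w(Z_i)$ when $i+1<j$. Summing the geometric series proves (2).

By subadditivity, $w(\{\sigma\le N\})\le C\lceil N/\ell\rceil$. The definition of $w$ now gives (b). ∎

**Proof of the lower bound in Theorem 1.** Consider the relay with $H_k=\{a_1=\cdots=a_k=A\}$. Since $P(a_1=A)=1/2$, Lemma 1(c) gives $P_A(H_k)\ge\delta$ for all $k$. Also $P(a_n\ne\theta)\ge P_B(H_n)/2$.

Let $u=c_0(\log n/n)^\gamma$, where $c_0\le\delta/8$ will be chosen below. If $P_B(H_n)>u$, we are done. Otherwise let $t\ge1$ be the first time with $P_B(H_t)\le u$.

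Some time-$t$ cell $X\subseteq H_t$ has $P_A(X)\ge\delta/4$. Since $P_B(H_{t-1})>u$, Lemma 4(a) gives $P_B(X)\ge cu$. By Lemma 1(b),
$$P_A(\sigma<\infty\mid X)\le\frac4\delta P_B(t<\sigma<\infty)\le\frac{4u}{\delta}=:\varepsilon.$$
Here $\varepsilon\le1/2$ and $\log(1/\varepsilon)\ge(\gamma/2)\log n$. Apply Lemma 4(b) to the relay conditioned on $X$. It gives
$$P_B(\sigma\le t+n\mid X)^\kappa\le Cc_0,$$
with $C$ independent of $c_0$. Choose $c_0$ so that $Cc_0\le2^{-\kappa}$. Then
$$P_B(H_n)\ge P_B(H_{t+n})\ge P_B(X)/2\ge cu.\qquad∎$$

## 4. The guidebooks

### 4.1 A common framework

Suppose the public history ends in $A$. If it ends in $B$, interchange the letters throughout.

The *current cells* are the last agent's cells contained in this history. They have odds at most $1$. Call a current cell *critical* if its odds are at least $q/p$. The next agent is *active* if some current cell is critical, and *silent* otherwise. Her type is determined by the public history.

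An active agent with signal $A$ asks nothing and plays $A$. With signal $B$, she asks "Is your cell critical?" and plays $B$ exactly when the answer is yes. These are the actions she would take if she knew her predecessor's cell, so her question is optimal.

A silent agent strictly prefers $A$ whatever her signal and her predecessor's cell. Every question is optimal for her. **The guidebook is therefore IC however we choose the silent agents' questions.**

Under these rules a founder has exactly one current cell. It is critical by Lemma 1(a).

Divide the agents after a founder into *rounds*. A round consists of zero or more silent agents followed by one active agent. Let $h$ be the history at the start of a round, and put $L=-\log R(h)\ge0$.

Depending on $L$, we choose a block length $m$ and a set $S\subseteq\{A,B\}^m$ with $0<x<y$, where $x=P_A(S)$ and $y=P_B(S)$. The silent agents are grouped into consecutive blocks of $m$. A block *passes* if its signals lie in $S$. Their questions will have two properties, for some $\xi>0$.

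(i) The last agent of block $j$ knows whether all of the first $j$ blocks passed.

(ii) Each cell of a silent agent in block $j+1$ has the form $h\cap Y$, where $Y$ depends only on this round's signals and $P_A(Y)\ge\xi x^j$.

Put $J=L/\log(y/x)$. The *success probability* of a round is the $P_B$-probability, given $h$, that it ends with action $B$.

**Lemma 5.** A round has length at most $m(J+1)$. If it contains a silent agent, its success probability is at least $q\xi y^J$. If it and the preceding round of the same herd both have length one, its success probability is at least $p^2q$.

*Proof.* Suppose $j$ blocks of silent agents have been completed. By (i), the event that all passed is a union of cells on which $A$ is played. Thus
$$e^{-L}y^j\le x^j,\tag{3}$$
so $j\le J$. This proves the length bound.

Suppose the last silent agent is in block $j+1$. She has a critical cell $h\cap Y$. By (ii) and (3),
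$$P_B(Y)\ge(q/p)e^LP_A(Y)\ge(q/p)\xi y^j\ge(q/p)\xi y^J.$$
On this cell the active agent switches if her signal is $B$, which has probability $p$. This proves the second claim.

For the third, let agents $i-1$ and $i$ form the two rounds. Let $h'$ and $h''$ be the histories just before agents $i-1$ and $i-2$, respectively. Let $N$ be the union of the noncritical cells of agent $i-2$ in $h'$. The current cells of agent $i-1$ are $h'\cap\{s_{i-1}=A\}$ and, if $N\ne\varnothing$, the event $N\cap\{s_{i-1}=B\}$.

Suppose $N\ne\varnothing$. Then agent $i-2$ is not the founder, so she is an active agent who played $A$. If her cell $h''\cap\{s_{i-2}=A\}$ were critical, then $R(h'')=1$. All current cells in $h''$ would have odds $1$, so she would always switch on signal $B$, forcing $N=\varnothing$. Hence that cell lies in $N$, and $P_B(N\mid h')\ge q$.

Thus every current cell of agent $i-1$ has conditional $P_B$-probability at least $pq$. One of them is critical, and the claim follows. ∎

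### 4.2 Three tests

In each test the first silent agent asks nothing. She proceeds as if told the initial status, in which no block has failed and no signal has been read.

**Two answers.** Take $m=2$ and $S=\{AB,BA,BB\}$.

The first agent of a block asks whether all earlier blocks passed. If the second agent's signal is $B$, she asks "Were you told yes?" If it is $A$, she asks "Were you told yes, and is your signal $B$?" This gives (i).

A yes-cell in block $j+1$ contains an event on which the first $j$ blocks pass and at most two more signals are specified. A no-cell contains an event specifying at most three signals: the first block is $AA$, and the agent has her given signal. So (ii) holds with $\xi=q^3$.

Here $y=1-q^2$ and $x=1-p^2=y^\kappa$. Hence $y^J=e^{-L/\gamma}$.

**Three answers.** Let $m$ be least with $(p/q)^m\ge L+2$. A block passes if it contains a $B$. Each agent asks which status describes the round's signals before her own:

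- a completed block has failed;
- none has failed, and the current block already contains a $B$;
- none has failed, and the current block does not yet contain a $B$.

Her predecessor can compute this from her own answer and signal, so (i) holds.

A cell with the first status has $P_A(Y)\ge p^mq$. Any other cell has $P_A(Y)\ge x^jq^m$. Thus $\xi=q^{m+1}$ works.

Since $\log(y/x)\ge y-x=p^m-q^m\ge Lq^m$, we have $J\le q^{-m}$. Therefore $y^J\ge(1-q^m)^{q^{-m}}\ge1/4$. Also $q^{-m}\le(L+2)^C$.

**Four answers.** Let $k$ be least with $(p/q)^k\ge4\log(L+4)$, and put $r=\lfloor q^{-k}/2\rfloor\ge q^{-k}/4$. A block consists of $r$ words of length $k$. It passes if some word is $B^k$. Each agent asks for the first applicable status of the round's signals before her own:

- a completed block has failed;
- a completed word of the current block is $B^k$;
- the current word contains no $A$ so far;
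- the current word contains an $A$.

Again her predecessor can compute this, and (i) holds. We have
$$x\le rq^k\le\tfrac12,\qquad 1-y\le e^{-rp^k}\le\frac1{L+4}.$$
Hence $y/x\ge3/2$, $J\le3L$, and $y^J\ge e^{-4}$.

A cell with the first status has $P_A(Y)\ge(1-x)q$. A cell with the second has $P_A(Y)\ge x^jq^{k+1}$. A cell with either remaining status has $P_A(Y)\ge x^j(1-x)q^k$. Thus $\xi=q^{k+1}/2$ works. Both $q^{-k}$ and $m=rk$ are at most $C\log^C(L+4)$.

By Lemma 5, every round satisfies the length bound below. Of any two consecutive rounds in a herd, at least one satisfies the success bound.

| $D$ | Length at most | Success probability at least |
|---|---|---|
| 2 | $C(L+1)$ | $c\,e^{-L/\gamma}$ |
| 3 | $C(L+4)^C$ | $c\,(L+4)^{-C}$ |
| 4 | $C(L+4)\log^C(L+4)$ | $c\,\log^{-C}(L+4)$ |

### 4.3 Proof of the upper bounds in Theorems 1 and 2

**One herd.** Fix a history $h_0$ ending with a founder's action $A$, and put $U(k)=P_B(\sigma>k\mid h_0)$. While the herd lasts, its division into rounds is deterministic. Each round multiplies $U$ by one minus its success probability. By Lemma 1(a), a round that starts after $k$ further agents has
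$$e^{-L}=R(h_0)\frac{U(k)}{P_A(\sigma>k\mid h_0)}\ge\frac qp\,U(k).$$

For $D=2$ and $0<u<1$, at most $Cu^{-1/\gamma}$ rounds start with $U\in(u,2u]$. Each has length at most $C\log(2/u)$. Summing over dyadic ranges shows that $U(k)\le u$ once $k\ge Cu^{-1/\gamma}\log(2/u)$. Therefore
$$U(k)\le C\Big(\frac{\log(k+2)}{k+2}\Big)^\gamma.\tag{4}$$

For $D=4$ and $z\ge2$, at most $Cz\log^Cz$ rounds start with $U>e^{-z}$. Each has length at most $Cz\log^Cz$. So $U(k)\le e^{-z}$ once $k\ge Cz^2\log^Cz$. For $D=3$, the same argument gives $U(k)\le e^{-z}$ once $k\ge Cz^C$. In both cases,
$$U(k)\le C\exp\big(-ck^{\rho}/\log^{\tau}(k+2)\big).\tag{5}$$
Here $\rho=1/2$ and $\tau=C$ for $D=4$. For $D=3$, we have $\tau=0$ and some $\rho=\rho(p)\in(0,1/2]$. All these bounds are uniform in $h_0$.

**All herds.** By Lemma 1(a) and (b), $P(k<\sigma<\infty\mid h_0)\le U(k)$. By Lemma 1(c), the $j$th herd exists with probability at most $(1-\delta)^{j-1}$. So some herd is infinite almost surely. Since $U(k)\to0$, that herd is almost surely correct. If $\sigma_j$ is the length of the $j$th herd, then
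$$T\le\sum_{j:\,\sigma_j<\infty}\sigma_j.$$

For $D=2$, the event $T\ge n$ forces some finite $\sigma_j$ to exceed $n/(2j^2)$. By (4),
$$P(T\ge n)\le C\sum_{j\ge1}(1-\delta)^{j-1}\big(j^2\log n/n\big)^\gamma\le C(\log n/n)^\gamma.$$
This completes the proof of Theorem 1.

For $D=3,4$, put $f(k)=\min(k,n)^\rho/\log^\tau(n+2)$. This function is nondecreasing and subadditive. By (5),
$$P(\sigma<\infty,\ f(\sigma)>z\mid h_0)\le Ce^{-cz}\qquad(z\ge0),$$
uniformly in $n$ and $h_0$. Also $P(\sigma<\infty\mid h_0)\le1-\delta$. Hence, for a sufficiently small $\eta=\eta(p)>0$,
$$E\big[e^{\eta f(\sigma)}\mathbf 1\{\sigma<\infty\}\mid h_0\big]\le1-\delta/2.$$
Conditioning successively at the founders gives
$$E\,e^{\eta f(T)}\le\sum_{j\ge0}(1-\delta/2)^j=2/\delta.$$
Markov's inequality yields $P(T\ge n)\le(2/\delta)e^{-\eta f(n)}$. This proves parts 1 and 2 of Theorem 2. ∎

## 5. The lower bound for every capacity

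Put $\lambda=\log(1/q)$.

**Lemma 6.** In a $D$-ary relay, let $Y\subseteq H_N$ be a union of time-$N$ cells. If $P_A(Y^c)\le e^{-z}$ with $z>0$, then
$$P_B(Y)\ge\exp(-2DN\lambda^2/z).$$

*Proof.* For each cell $X$ at a time $k\le N$, define
$$u(X)=-\log P_A(Y^c\mid X),\qquad v(X)=-\log P_B(Y\mid X).$$
Attach to $X$ the rectangle $[0,u(X))\times[0,v(X))$, whose sides may be infinite. If $k=N$ or the relay stops on $X$, then $X$ determines whether $Y$ occurs. In that case the rectangle is empty.

Every other cell $X$ has two successor cells, one for each value of the next signal. The conditional probabilities at $X$ are averages of those at its successors, with weights at least $q$. So both successors $X'$ satisfy
$$u(X')\ge u(X)-\lambda,\qquad v(X')\ge v(X)-\lambda.$$
Moreover, some successor has $u(X')\ge u(X)$, and some successor has $v(X')\ge v(X)$.

Thus the successors' rectangles cover the rectangle of $X$, except possibly for a $\lambda\times\lambda$ square at its upper right corner. If a side is infinite, they cover it entirely.

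By backward induction, the rectangle of $\Omega$ is covered by these squares. There is at most one for each cell before time $N$, so there are at most $2DN$ in all. Since $u(\Omega)\ge z$, comparing areas gives $z\,v(\Omega)\le2DN\lambda^2$. ∎

The lemma does not apply directly to the whole process, because the public history supplies unbounded memory. We first isolate one herd.

**Proof of Theorem 2(3).** Write $P(a_n\ne\theta)=e^{-K}$, where $0<K<\infty$, and put $\mu=K/(2n)$.

*Step 1: choose a herd.* Call a history of length $t\le n$ *good* if it ends with a founder and, given that history, agent $n$ errs with probability at most $2e^{-K+\mu t}$. Histories of length one are good, since each has probability $1/2$.

Choose a good history $h$ of maximal length $t$. Assume it ends in $A$, and put $N=n-t$. For $1\le k\le N$, the extension of $h$ with $\sigma=k$, if it is possible, is not good. Comparing the conditional error probabilities gives $P(\sigma=k\mid h)\le e^{-\mu k}$.

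Also, agent $n$ errs if $\theta=B$ and $\sigma>N$. Lemma 1(a) gives $P(\theta=A\mid h)\ge1/2$ and $P(\theta=B\mid h)\ge q$. Therefore
$$P_A(\sigma=k\mid h)\le2e^{-\mu k}\quad(k\le N),\qquad P_B(\sigma>N\mid h)\le(2/q)e^{-K/2}.\tag{6}$$

*Step 2: find safe cells.* Count time from the founder, and put $Z=e^{\mu\sigma}\mathbf 1\{\sigma\le N\}$. By (6), $E_A[Z\mid h]\le2n$. Call a time-$k$ cell $X\subseteq h\cap\{\sigma>k\}$ *safe* if
$$E_A[Z\mid X]\le e^{\mu k/2}.$$
Every surviving cell at time $N$ is safe.

Let $k_0=\min\{N,\lceil(2/\mu)\log(4n/\delta)\rceil\}$. By Lemma 1(c), and Markov's inequality when $k_0<N$, the safe cells at time $k_0$ have total $P_A(\cdot\mid h)$-probability at least $\delta/2$.

By Lemma 1(a), each of these cells has odds at least $(q/p)^{k_0+1}$, while $R(h)\le1$. Their total $P_B(\cdot\mid h)$-probability is therefore at least $(\delta/2)(q/p)^{k_0+1}$.

*Step 3: double the time.* Let $X$ be safe at time $k$, where $k_0\le k<N$. Put $k'=\min(2k,N)$.

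Given $X$, Markov's inequality bounds the $P_A$-probability of stopping by time $k'$ by $e^{-\mu k/2}$. It gives the same bound for reaching a surviving unsafe cell at time $k'$, which is possible only if $k'=2k$. Hence
$$P_A(\text{not in a safe cell at time }k'\mid X)\le2e^{-\mu k/2}\le e^{-\mu k/4},$$
where the last step uses the choice of $k_0$. Since $k'-k\le k$, Lemma 6 gives
$$P_B(\text{in a safe cell at time }k'\mid X)\ge e^{-8D\lambda^2/\mu}.$$

At most $\lceil\log_2n\rceil$ such steps lead from $k_0$ to $N$. Together with (6), this gives
$$\frac2q\,e^{-K/2}\ge\frac\delta2\Big(\frac qp\Big)^{k_0+1}\exp\Big(-\frac{8D\lambda^2\lceil\log_2n\rceil}{\mu}\Big).$$
Taking logarithms and substituting $\mu=K/(2n)$ yields $K\le C+CDn\log n/K$. Hence $K\le C\sqrt{Dn\log n}$. ∎

## 6. Proof of Theorem 3

Let $\mu_\theta$ be the signal distribution in state $\theta$, and put $\nu=\min_{\theta,s}\mu_\theta(s)>0$.

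**The guidebook.** Given her history and signal, call an agent *free* if no one-bit question increases her expected payoff. An agent who is not free asks an optimal question. One exists because there are finitely many questions. Its two answers both have positive probability and lead to different actions. For a free agent, every question is optimal.

Divide the agents in advance into consecutive segments. Each segment has a label $(s,m)$, where $s$ is a signal value and $m\ge1$, and has members numbered $0,\ldots,m$. Use every label infinitely often.

When free, members $0$ and $1$ ask nothing. When free, member $i\ge2$ asks "Do you know that members $1,\ldots,i-1$ all received $s$?" This defines an IC guidebook recursively.

**Actions are eventually constant.** Let $\pi_n$ be the posterior given $a_1,\ldots,a_n$. By martingale convergence, $\pi_n\to\pi_\infty$ almost surely. The action $a_n$ maximizes $\pi_n$, because the history is a union of cells on which $a_n$ is optimal. Define
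$$g(\pi)=\sum_s\max_\theta\pi(\theta)\mu_\theta(s)\ge\max_\theta\pi(\theta).$$

Agent $n+1$ could ignore her answer, so $E\max\pi_{n+1}\ge E\,g(\pi_n)$. Passing to the limit gives $g(\pi_\infty)=\max\pi_\infty$ almost surely.

If distinct states $a,b$ both maximize $\pi$, then
$$g(\pi)\ge\pi(a)\sum_s\max\{\mu_a(s),\mu_b(s)\}>\pi(a).$$
So $\pi_\infty$ almost surely has a unique maximizer, and the actions are eventually constant.

**The limiting action is correct.** There are countably many eventually constant action sequences. Fix one, $h_\infty$, that has positive probability and is eventually equal to $a$. It suffices to show that $\pi=P(\theta\in\cdot\mid h_\infty)$ is concentrated on $a$.

Suppose $\pi(b)>0$ for some $b\ne a$. Choose $s$ with $\mu_b(s)>\mu_a(s)$. Then choose $m$ with
$$\pi(b)\mu_b(s)^m>\pi(a)\mu_a(s)^m.\tag{7}$$
Put $\varepsilon=\nu^{m+1}/2$.

Take a segment labelled $(s,m)$, and let $h,h'$ be the prefixes of $h_\infty$ just before and just after its member $0$. If the segment is late enough, then $P(h_\infty\mid h)>1-\varepsilon$, and (7) holds with the posterior given $h'$ in place of $\pi$. In particular, given $h$, the probability of any later action other than $a$ is less than $\varepsilon$.

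For each signal value, member $0$ has at most one cell on which she plays $a$. Indeed, she either asks nothing or asks a question whose answers lead to different actions. Each such cell therefore has probability at least $\nu-\varepsilon\ge\nu/2$ given $h$.

If member $1$ were not free for some signal after $h'$, she would deviate from $a$ with probability at least $\nu^2/2\ge\varepsilon$ given $h$. So she is always free after $h'$, and her cell is determined by her signal.

For $i\le m$, every event consisting of $h'$ and specified signals for members $1,\ldots,i$ has probability at least $\nu^m/2\ge\varepsilon$ given $h$. Inductively, member $i$'s cell on $h'$ is determined by those signals. She must therefore play $a$ on all these events. Consequently she is free for every signal and asks the prescribed question.

Thus, when members $1,\ldots,m$ all receive $s$, member $m$ knows exactly this and $h'$. By (7), she strictly prefers $b$ to $a$. This contradicts the fact that she plays $a$. ∎

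## 7. What remains open

We have not determined the optimal stretched exponent for $D=3$, or the logarithmic factors for $D\ge4$. The lower bounds concern deterministic guidebooks, as defined in [1]. Theorem 3 does not cover infinite signal alphabets.
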